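# A short proof of the Lévy-sheet limit theorem for U-statistics indexed by a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke, Pène and Wendler showed that U-statistics with a heavy-tailed kernel, indexed by a random walk, converge to integrals of a stable Lévy sheet. We give a short proof of all three cases of their theorem, including functional convergence, under weaker hypotheses. A variance bound and a telescoping product show that the kernel values may be treated as independent. We also correct the limit by a factor $2^{1-1/\beta}$.

## 1. The theorem

Let $S$ be a random walk on $\mathbb Z^d$ with $S_0=0$. Let $(\xi_x)_{x\in\mathbb Z^d}$ be i.i.d. with values in a measurable space, independent of $S$. Let $h$ be a real, measurable, symmetric kernel with $h(a,a)=0$. Put
$$U_n=\sum_{i,j=1}^n h(\xi_{S_i},\xi_{S_j}),\qquad N_n(x)=\#\{1\le k\le n:S_k=x\},\qquad R_n=\#\{S_1,\dots,S_n\}.$$

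**The kernel.** Take independent copies $\xi,\xi',\xi''$ of $\xi_0$. Write $H=h(\xi,\xi')$, $H'=h(\xi,\xi'')$ and $H_M=H1_{\{|H|\le M\}}$, and define $H'_M$ likewise. Fix $\beta\in(0,2)$ and assume the following as $M\to\infty$.

- **(A1)** $M^\beta P(H>M)\to c_0$ and $M^\beta P(H<-M)\to c_1$, with $0<c_0+c_1<\infty$. If $\beta>1$, then $EH=0$. If $\beta=1$, then $c_0=c_1$ and $EH_M\to0$.
- **(A2)** $q(M):=P(|H|>M,\ |H'|>M)=o(M^{-3\beta/2})$.
- **(A3)** If $\beta\ge4/3$, then $\rho(M):=\operatorname{Cov}(H_M,H'_M)=o(M^{2-3\beta/2})$.

Note that $\rho(M)=\operatorname{Var}E[H_M\mid\xi]\ge0$. Set
$$\psi(u)=|u|^\beta\Big(c_0+c_1-i(c_0-c_1)\operatorname{sgn}(u)\tan\frac{\pi\beta}2\Big)\int_0^\infty\frac{\sin t}{t^\beta}\,dt,$$
omitting the imaginary term if $\beta=1$. The Lévy sheet $Z$ is the stable random measure on $\mathbb R^2$ satisfying
$$E\exp\Big(i\int f\,dZ\Big)=\exp\Big(-\int\psi(f)\Big),\qquad f\in L^\beta(\mathbb R^2).$$
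We write $Z_{t,t}=Z([0,t]^2)$.

**The walk.** There are three cases, each with a scale $m=m_n$.

- **I.** $S$ is transient, and $m=n$.
- **II.** $\alpha=d\in\{1,2\}$, and $m=n/\log n$.
- **III.** $d=1<\alpha\le2$, and $m=n^{1/\alpha}$.

In II and III, $S$ is irreducible and recurrent, and $n^{-1/\alpha}S_n\Rightarrow Y_1$ for a nondegenerate $\alpha$-stable Lévy process $Y$. Define
$$X_n(t)=U_{\lfloor nt\rfloor}/a_n,\qquad a_n=n^2m^{2/\beta-2},\qquad \kappa=2^{1-1/\beta}.$$

**Theorem.** *Assume (A1)–(A3).*

*In cases I and II, the finite-dimensional distributions of $X_n$ converge to those of $(\kappa K^{2/\beta}Z_{t,t})_{t\ge0}$. In case I, $K=E[N_\infty^{\beta-1}]$, where $N_\infty$ is the total number of visits to $0$ of the two-sided walk. In case II, $K=\Gamma(\beta+1)c^{1-\beta}$, where $c=\lim R_n(\log n)/n$.*

*In case III, for every $T>0$,*
$$X_n\Rightarrow\Big(\kappa\int_{\mathbb R^2}L_t(x)L_t(y)\,Z(dx,dy)\Big)_{t\le T}\quad\text{in }(D[0,T],J_1).$$
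*Here $L$ is the local time of $Y$, and $Y$ is independent of $Z$.*

### Previous work

Apart from the factor $\kappa$, these are Theorems 3, 5 and 6 of Franke, Pène and Wendler [FPW]. The case $S_k=k$ goes back to Dabrowski, Dehling, Mikosch and Sharipov [DDMS].

Assumption 1 of [FPW] implies our hypotheses. Its items (iii), (v) and (vii) are (A1). Item (iv) gives $q(M)=O(M^{-2\gamma})$ for some $\gamma>3\beta/4$, hence (A2). Item (vi) gives, for certain constants $b_M$ and some $\theta'>3\beta/4-1$,
$$\rho(M)\le E[(H_M+b_M)(H'_M+b_M)]=O(M^{-2\theta'}),$$
hence (A3).

The only earlier proof I know is that of [FPW], which has seventeen auxiliary statements. It obtains a Poisson limit for a point process by Kallenberg's theorem and the Stein–Chen method, and then removes two truncations. It treats the walk by the method of moments, following [Ce, CGP], and by a block decomposition, following [KS]. It also needs fourth moments of local times and almost sure bounds on the range and the maximal local time.

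### What is new

The present proof uses none of those tools. It consists of four short lemmas.

- Lemmas 1 and 2 compare a weighted U-statistic directly with a sum of independent variables. They need only an $\ell^2$ bound on the weights and a bound on the number of sites. Lemma 1 also gives tightness.
- Lemma 3 treats cases I and II together, by a weak law of large numbers along the path.
- Lemma 4 treats case III by expanding a squared $L^2$ distance.

The hypotheses are also weaker: (A2) and (A3) involve one threshold rather than two, and require no power saving.

Conditioning on the walk, summing over times instead of sites, and the outline of the tightness argument come from Kesten and Spitzer [KS]. Truncation of the kernel is used in [HW, DDMS, FPW]. The telescoping step is a characteristic-function form of Chen's local dependence argument [Ch], and (A2) is the condition of Silverman and Brown [SB].

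### The factor $\kappa$

The arXiv version of [FPW], to which all our references are made, states the limits without $\kappa$. However, each pair of sites occurs twice in $U_n$, so the points of the process in its Proposition 13 come in coincident pairs. Having half as many terms, each twice as large, multiplies the stable exponent by $2^{\beta-1}=\kappa^\beta$.

Here is a check, independent of our proof, that the statement without $\kappa$ is false. Take $S_k=k$, $\beta<1$, $\xi$ uniform on $[0,1]$, and $h(a,b)=|a-b|^{-1/\beta}1_{\{a\ne b\}}$, an example from [FPW, §3]. Put $y=c_0\Gamma(1-\beta)\lambda^\beta$. Since $1-e^{-x}$ is subadditive on $[0,\infty)$,
$$E[1-e^{-\lambda X_n(1)}]\le\binom n2E[1-e^{-2\lambda H/n^{2/\beta}}]\longrightarrow2^{\beta-1}y.$$
But $E[1-e^{-\lambda Z_{1,1}}]=1-e^{-y}$, which exceeds $2^{\beta-1}y$ for small $\lambda>0$.

### Classical facts used

Besides standard weak convergence theory, we use four facts. Let $g_k=\sum_{i=0}^kP(S_i=0)$.

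**(F1)** Under (A1), $\varphi(u):=Ee^{iuH}=1-\psi(u)+o(|u|^\beta)$ as $u\to0$ [F, Ch. XVII]. Integrating the tails, and using the centering when $\beta\ge1$, also gives for $M\ge1$
$$P(|H|>M)\le CM^{-\beta},\qquad |EH_M|\le CM^{1-\beta},\qquad EH_M^2\le CM^{2-\beta}.$$

**(F2)** In cases II and III, $g_k\sim p\sum_{i=1}^k i^{-d/\alpha}$, where $p>0$ is the density of $Y_1$ at $0$. This is the local limit theorem ([GK, §50], [Sp, §7]), summed over time. If $S$ has period $\tau$, apply that theorem to $(S_{\tau i})$, which lives on a sublattice of index $\tau$.

**(F3)** In case II, $N_k(0)/g_k$ converges in law to a standard exponential variable [DK]. Also $R_kg_k/k\to1$ in probability [LR, Theorem 6.9]. We use the latter only to identify $c=1/p$.

**(F4)** In case III, $(S_{\lfloor ns\rfloor}/m)_s\Rightarrow Y$ in $J_1$. The process $Y$ has a jointly continuous local time, and each $L_t$ has compact support (see [KS]).

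## 2. Deterministic weights

Fix $B\ge1$. In this section $V$ is a set of at most $Bm$ sites, and $f$ is a real symmetric function on $V\times V$. Define
$$Q(f)=m^{-2/\beta}\sum_{x,y}f(x,y)h(\xi_x,\xi_y),$$
$$G(f)=m^{-2}\sum_{x,y}\psi(f(x,y)),\qquad \|f\|^2=m^{-2}\sum_{x,y}f(x,y)^2.$$
For $\delta>0$, put $M=\delta m^{2/\beta}$, and let $Q_\delta(f)$ be $Q(f)$ with $h$ replaced by $h1_{\{|h|\le M\}}$.

An *edge* is a two-element subset $e=\{x,y\}$ of $V$. With $h_e=h(\xi_x,\xi_y)$ and $w_e=2m^{-2/\beta}f(x,y)$, we have
$$Q(f)=\sum_ew_eh_e,\qquad\sum_ew_e^2\le2m^{2-4/\beta}\|f\|^2.\tag{1}$$
Write $e\sim e'$ if the two edges share exactly one site. In that case $(h_e,h_{e'})$ has the law of $(H,H')$. Each edge has at most $2|V|$ such neighbours, and $h_e$ is independent of the family $(h_{e'}:e'\cap e=\emptyset)$.

**Lemma 1.** *For fixed $B$ and $\delta$, as $m\to\infty$,*
$$\operatorname{Var}Q_\delta(f)\le\big(C\delta^{2-\beta}+o(1)\big)\|f\|^2,\qquad|EQ_\delta(f)|\le CB\delta^{1-\beta}\|f\|.$$
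*The constant $C$ depends only on the law of $H$, and the $o(1)$ is uniform in $V$ and $f$.*

*Proof.* The bound in (A3) also holds when $\beta<4/3$. Indeed, $P(|H|>z\mid\xi)$ has $L^2$ norm $q(z)^{1/2}$, so Minkowski's inequality and (A2) give
$$\rho(M)^{1/2}\le\Big\|\int_0^MP(|H|>z\mid\xi)\,dz\Big\|_{L^2}\le\int_0^Mq(z)^{1/2}dz=o(M^{1-3\beta/4}).$$
Thus $\rho(M)=o(m^{4/\beta-3})$ for every $\beta$. By (F1), $EH_M^2\le C\delta^{2-\beta}m^{4/\beta-2}$ and $|EH_M|\le C\delta^{1-\beta}m^{2/\beta-2}$. Using $2|w_ew_{e'}|\le w_e^2+w_{e'}^2$ for the variance and Cauchy–Schwarz for the mean, we get
$$\operatorname{Var}Q_\delta(f)\le\big(EH_M^2+2|V|\rho(M)\big)\sum_ew_e^2,\qquad|EQ_\delta(f)|\le|EH_M|\,|V|\Big(\sum_ew_e^2\Big)^{1/2}.$$
Now apply (1). ∎

**Lemma 2.** *As $m\to\infty$, uniformly over $|V|\le Bm$ and $\|f\|\le B$,*
$$Ee^{iQ(f)}=e^{-\kappa^\beta G(f)}+o(1).$$

*Proof. Large values.* Fix $\delta>0$. Put $I_e=1_{\{|h_e|>M\}}$ and $\zeta_e=\exp(iw_eh_eI_e)$. Order the edges and let $\Pi_e=\prod_{e'<e}\zeta_{e'}$. Let $\Pi'_e$ be the same product with the neighbours of $e$ omitted. Then $\Pi'_e$ is independent of $\zeta_e$, and
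$$|\zeta_e-E\zeta_e|\le2(I_e+EI_e),\qquad|\Pi_e-\Pi'_e|\le2\sum_{e'\sim e}I_{e'}.$$
Telescoping, and then using (A2) and (F1), gives
$$\begin{aligned}
\Big|E\prod_e\zeta_e-\prod_eE\zeta_e\Big|
&\le\sum_e\big|E[(\zeta_e-E\zeta_e)\Pi_e]\big|\\
&=\sum_e\big|E[(\zeta_e-E\zeta_e)(\Pi_e-\Pi'_e)]\big|\\
&\le4|V|^3\big(q(M)+P(|H|>M)^2\big)=o(1).
\end{aligned}\tag{2}$$

*Small values.* Let $\mu=EQ_\delta(f)$. Since $e^{iQ(f)}=e^{iQ_\delta(f)}\prod_e\zeta_e$, Lemma 1 gives
$$\Big|Ee^{iQ(f)}-e^{i\mu}E\prod_e\zeta_e\Big|\le E|Q_\delta(f)-\mu|\le CB\delta^{1-\beta/2}+o(1).$$
Repeat this estimate with the $h_e$ replaced by independent copies of $H$. The mean $\mu$ is unchanged, and the variance bound holds without its covariance term. Hence
$$\Big|\prod_e\varphi(w_e)-e^{i\mu}\prod_eE\zeta_e\Big|\le CB\delta^{1-\beta/2}+o(1).$$
Combine these two bounds with (2). Letting $m\to\infty$ and then $\delta\to0$, we obtain
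$$Ee^{iQ(f)}=\prod_e\varphi(w_e)+o(1).$$

*The independent sum.* By (1), $\max_e|w_e|\to0$. For $D\subset V\times V$, Hölder's inequality gives
$$m^{-2}\sum_D|f|^\beta\le(|D|/m^2)^{1-\beta/2}B^\beta.$$
Taking $D=V\times V$ shows that $\sum_e|w_e|^\beta=O(1)$. Since $\operatorname{Re}\psi\ge0$, (F1) yields
$$\Big|\prod_e\varphi(w_e)-e^{-\sum_e\psi(w_e)}\Big|\le\sum_e|\varphi(w_e)-e^{-\psi(w_e)}|=o(1).$$
Taking $D$ to be the diagonal shows that
$$\sum_e\psi(w_e)=2^{\beta-1}m^{-2}\sum_{x\ne y}\psi(f(x,y))=\kappa^\beta G(f)+o(1).\qquad∎$$

## 3. Finite-dimensional distributions

Fix an integer $T\ge1$, times $t_1,\dots,t_J\in[0,T]$ and real numbers $\theta_1,\dots,\theta_J$. Put
$$v_t(x)=\frac mnN_{\lfloor nt\rfloor}(x),\qquad V=\{S_1,\dots,S_{nT}\},\qquad f_n=\sum_j\theta_j\,v_{t_j}\otimes v_{t_j}.$$
Then $X_n(t)=Q(v_t\otimes v_t)$. For functions of one site, write $\|v\|^2=m^{-1}\sum_xv(x)^2$.

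Every random walk satisfies
$$E\sum_xN_k(x)^2=\sum_{i=0}^{k-1}(2g_i-1)\le2kg_k,\qquad g_k\,ER_k\le2k.\tag{3}$$
The first relation counts the pairs $(i,j)$ with $S_i=S_j$. The second follows from the Markov property: a site reached by time $k$ receives on average at least $g_k$ visits by time $2k$.

In all three cases $g_{nT}\asymp n/m$, by transience or by (F2). So (3) gives
$$E\big[\|v_T\|^2+|V|/m\big]=O(1).\tag{4}$$
In particular, $|V|/m$ and $\|f_n\|\le\|v_T\|^2\sum_j|\theta_j|$ are bounded in probability. Applying Lemma 2 conditionally on $S$, we get
$$E\exp\Big(i\sum_j\theta_jX_n(t_j)\Big)=Ee^{-\kappa^\beta G(f_n)}+o(1).\tag{5}$$
It remains to find the limit of $G(f_n)$, which depends only on the walk.

**Lemma 3.** *In cases I and II,*
$$G(f_n)\to K^2\int_{\mathbb R^2}\psi\Big(\sum_j\theta_j1_{[0,t_j]^2}\Big)\quad\text{in probability.}$$

*Proof.* For $s\in(0,T]$, put $x_s=S_{\lceil ns\rceil}$ and
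$$W_n(s)=v_T(x_s),\qquad r_n(s)=\Big(\frac{v_{t_j}(x_s)}{v_T(x_s)}\Big)_{j\le J},\qquad r(s)=(1_{\{s\le t_j\}})_{j\le J}.$$
The set $\{s:x_s=x\}$ has length $v_T(x)/m$. Therefore (4) says that
$$E\int_0^T\big(W_n(s)+W_n(s)^{-1}\big)\,ds=O(1).\tag{6}$$
For $u,u'\in[0,1]^J$, let $\Psi(u,u')=\psi(\sum_j\theta_ju_ju'_j)$. By homogeneity of $\psi$,
$$G(f_n)=\int_0^T\!\!\int_0^T\Psi\big(r_n(s),r_n(s')\big)\,W_n(s)^{\beta-1}W_n(s')^{\beta-1}\,ds\,ds'.$$
The function $\Psi$ is a uniform limit of polynomials. So it suffices to prove, for each monomial $F$ (including $F=1$), that
$$\int_0^TF(r_n(s))\,W_n(s)^{\beta-1}ds\to K\int_0^TF(r(s))\,ds\quad\text{in probability.}\tag{7}$$

Fix $s\notin\{0,t_1,\dots,t_J,T\}$, and take $\eta>0$ smaller than the distance from $s$ to that set. Call a visit to $x_s$ *near* if it occurs within $\eta n$ steps of time $\lceil ns\rceil$. The expected number of other visits up to time $nT$ is at most
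$$2(g_{nT}-g_{\lfloor\eta n\rfloor})=o(n/m),$$
because $g_k$ converges in case I and $g_k\sim p\log k$ in case II.

Reversing time for the past, we see that the number of near visits has the law of $1+N+N'$, where $N,N'$ are independent copies of $N_{\lfloor\eta n\rfloor}(0)$. Hence $W_n(s)\Rightarrow W$, where $W=N_\infty$ in case I. In case II, (F3) gives $W=(\mathcal E+\mathcal E')/c$, with $\mathcal E,\mathcal E'$ independent standard exponential variables. In both cases $W>0$ and $EW^{\beta-1}=K$.

For large $n$, the near visits all precede time $nt_j$ if $s<t_j$, and all follow it if $s>t_j$. Thus $r_n(s)\to r(s)$ in probability. Moreover, for two distinct such times $s,s'$ and small $\eta$, the two counts of near visits depend on disjoint sets of increments. So $W_n(s)$ and $W_n(s')$ are asymptotically independent.

Let $D_n(s)\ge0$ be the integrand on the left of (7), and fix $b>0$. By bounded convergence, $\int_0^T(D_n(s)\wedge b)\,ds$ has variance tending to $0$ and mean tending to
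$$\int_0^TE\big[(F(r(s))W^{\beta-1})\wedge b\big]\,ds.$$
Since $|\beta-1|<1$, (6) shows that $(D_n)$ is uniformly integrable for $P\otimes ds$. Letting $b\to\infty$ proves (7). ∎

**Lemma 4.** *In case III,*
$$G(f_n)\Rightarrow\int_{\mathbb R^2}\psi\Big(\sum_j\theta_j\,L_{t_j}\otimes L_{t_j}\Big).$$

*Proof.* By (F4) and Skorokhod's representation theorem, we may assume that the rescaled paths converge to $Y$ almost surely. Fix $t\le T$ and put $\ell_{n,t}(x)=v_t(\lfloor mx\rfloor)$ for $x\in\mathbb R$. Almost surely, for every continuous $\phi$ of compact support,
$$\int\ell_{n,t}\,\phi=\frac1n\sum_{k\le nt}\phi(S_k/m)+o(1)\to\int_0^t\phi(Y_s)\,ds=\int L_t\,\phi.$$
Taking $\phi=L_t$ and using Fatou's lemma gives $\liminf E\langle\ell_{n,t},L_t\rangle\ge E\|L_t\|_2^2$.

By (3) and (F2),
$$E\|\ell_{n,t}\|_2^2=\frac m{n^2}\sum_{i<\lfloor nt\rfloor}(2g_i-1)\to p\int_0^t\!\!\int_0^t|s-s'|^{-1/\alpha}ds\,ds'.$$
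This limit equals $E\|L_t\|_2^2$. Indeed, Plancherel's theorem gives
$$E\|L_t\|_2^2=\int_0^t\!\!\int_0^t\Big(\frac1{2\pi}\int_{\mathbb R}Ee^{iu(Y_s-Y_{s'})}du\Big)ds\,ds'.$$
The triple integral converges absolutely because $\alpha>1$, and the bracket is $p|s-s'|^{-1/\alpha}$ by Fourier inversion. Expanding the square now shows that
$$E\|\ell_{n,t}-L_t\|_2^2\to0.$$

Consequently $\tilde f_n:=\sum_j\theta_j\,\ell_{n,t_j}\otimes\ell_{n,t_j}$ converges to $\sum_j\theta_j\,L_{t_j}\otimes L_{t_j}$ in $L^2(\mathbb R^2)$, in probability. By (4) and (F4), the areas of the supports are bounded in probability. Hölder's inequality therefore gives the same convergence in $L^\beta$.

Finally, $G(f_n)=\int\psi(\tilde f_n)$. The functional $f\mapsto\int\psi(f)$ is continuous on $L^\beta$, since it is a linear combination of $\int(f^+)^\beta$ and $\int(f^-)^\beta$. ∎

Insert Lemmas 3 and 4 into (5). Since $\operatorname{Re}G(f_n)\ge0$, the expectations converge. By the definition of $Z$, and conditioning on $Y$ in case III, their limits are the characteristic functions claimed in the theorem. This proves convergence of the finite-dimensional distributions in all three cases.

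## 4. Tightness in case III

Fix $B,\delta\ge1$, and define for $t\le T$
$$\tilde X_n(t)=1_{\{\|v_T\|^2+|V|/m\le B\}}\,Q_\delta(v_t\otimes v_t).$$
By (4), (F1) and a union bound over the edges,
$$P(\tilde X_n\not\equiv X_n\text{ on }[0,T])\le C/B+CB^2\delta^{-\beta}.\tag{8}$$
This is arbitrarily small if we choose first $B$ and then $\delta$ large.

Let $s<t$ be multiples of $1/n$, and put $k=n(t-s)$. We have
$$\|v_t\otimes v_t-v_s\otimes v_s\|\le2\|v_T\|\,\|v_t-v_s\|.$$
Apply Lemma 1 conditionally on $S$, then stationarity of the increments, (3) and (F2). With constants depending on $B$ and $\delta$, this gives for large $n$
$$E|\tilde X_n(t)-\tilde X_n(s)|^2\le C'E\|v_t-v_s\|^2\le2C'\frac m{n^2}kg_k\le C''(t-s)^{2-1/\alpha}.$$
Since $2-1/\alpha>1$, Kolmogorov's criterion [B, Theorem 12.3] shows that the linear interpolations of $\tilde X_n$ are tight in $C[0,T]$. Together with (8), this gives, for every $\varepsilon>0$,
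$$\lim_{\eta\to0}\limsup_{n\to\infty}P\Big(\sup_{s,t\le T,\ |t-s|\le\eta}|X_n(t)-X_n(s)|>\varepsilon\Big)=0.$$
The estimate passes to subintervals, so $T$ need no longer be an integer. As $X_n(0)=0$, the sequence $(X_n)$ is tight in $(D[0,T],J_1)$ and its limit is continuous [B, Theorem 15.5]. The theorem is proved. ∎

**Remark (nonzero diagonal).** We also recover [FPW, Proposition 7]. The condition $h(a,a)=0$ served only to remove the terms $x=y$ from $Q$. Suppose instead that $Ee^{iuh(\xi,\xi)}=1+O(|u|^\gamma)$ for some $\gamma>\beta/2$, where we may take $\gamma\le1$. Given $S$, the characteristic function at $u$ of the diagonal part of $X_n(t)$ differs from $1$ by at most
$$C|u|^\gamma m^{-2\gamma/\beta}\sum_{x\in V}\big(1+v_T(x)^2\big).$$
By (4), this has mean $O(m^{1-2\gamma/\beta})=o(1)$. So the finite-dimensional limits are unchanged.
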